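\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\Ia}{\mathcal{I}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\rem}{\overline{\partial}}

\begin{document}

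\title{A time-uniform perturbation analysis of matrix Riccati diffusions\\ under detectability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matrix Riccati diffusions describe the sample covariance of ensemble Kalman-Bucy filters. Bishop, Del Moral and Niclas expanded these flows at any order in the noise parameter $\epsilon$, for fully observed models, with remainder bounds that grow with time. We show that the $\LL_m$-norm of the $n$-th remainder is at most of order $(K\epsilon\sqrt{nm})^n$ uniformly in time, with $K$ independent of $n$ and $m$. The model only needs to be detectable, and the moment condition $(m-1)\epsilon^2<2$ involves neither the order nor the dimension. Detectability, the moment condition for path norms, and the growth $n^{n/2}$ are all optimal. With high probability the Taylor series converges over exponentially long times. The main tool is a log-determinant Lyapunov function. It also shows that the sample mean and covariance of the ensemble filter converge to those of the Kalman-Bucy filter at rate $N^{-1/2}$, uniformly in time, for unstable and partially observed signals.

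\medskip
\noindent{\em R\'esum\'e:} Sous une hypoth\`ese de d\'etectabilit\'e, nous obtenons des d\'eveloppements de Taylor de tout ordre, uniformes en temps, pour les diffusions de Riccati matricielles. La m\^eme m\'ethode donne la convergence uniforme en temps du filtre de Kalman-Bucy d'ensemble pour des signaux instables et partiellement observ\'es.
\end{abstract}

\section{Introduction}

The error covariance of a Kalman-Bucy filter solves a matrix Riccati equation. When it is replaced by the sample covariance of an ensemble of particles, the equation acquires a martingale term. This article studies the effect of that term over arbitrarily long times.

Let $A$ be any real $(r\times r)$-matrix, let $R>0$ and $S\geq0$ be symmetric, and set
$$
\Lambda(Q):=AQ+QA'+R-QSQ,\qquad \Sigma(Q):=R+QSQ .
$$
Given an $(r\times r)$-matrix $\Wa_t$ of independent Brownian motions, the Riccati diffusion is
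\begin{equation}\label{sde}
dQ_t=\Lambda(Q_t)\,dt+\epsilon\,dM_t,\qquad
dM_t=\sigma(Q_t)\cdot d\Wa_t:=\left[Q_t^{1/2}\,d\Wa_t\,\Sigma(Q_t)^{1/2}\right]_{sym},
\end{equation}
where $B_{sym}=(B+B')/2$. We write $\phi^\epsilon_t(Q)$ for the solution started at $Q$, and $\phi_t=\phi^0_t$. Our subject is the expansion
\begin{equation}\label{taylor}
\phi^\epsilon_t=\phi_t+\sum_{1\leq k<n}\frac{\epsilon^k}{k!}\,\partial^k\phi_t+\rem^{\,n}\phi^\epsilon_t ,
\end{equation}
whose coefficients $\partial^k\phi_t$ do not depend on $\epsilon$.

This expansion is due to Bishop, Del Moral and Niclas \cite[Theorem 1.1]{BDN}. They assume $S>0$, which in filtering terms means that the whole signal is observed. They bound the coefficients uniformly in time. Their $\LL_m$-bound for the remainder on $[0,t]$, however, is of order
$$
\epsilon^n\,(1+t^l)\,\big(1\vee e^{k\rho(A)t}\big),
$$
where $\rho(A)$ is the logarithmic norm of $A$. It holds for $\epsilon$ below an unspecified threshold $\epsilon_{m,n}$, and its dependence on $(m,n)$ is not tracked. For an unstable $A$, it is informative up to times of order $\log(1/\epsilon)$.

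Time-uniform remainder estimates have since been found at low order. Bishop, Del Moral, Kamatani and R\'emillard \cite{BDKR} obtained first and second order expansions for $r=1$. For matrices, Bishop and Del Moral \cite{BD19} bounded the first moment of $Q_t$ under detectability. For $S>0$ they also bounded the $m$-th moment when
\begin{equation}\label{old-threshold}
r\,(m-1)\,\epsilon^2\,\lambda_{max}(S)<2\,\lambda_{min}(S),
\end{equation}
and proved uniform first order fluctuation and bias estimates; see also the survey \cite{BD23}. Del Moral, Nasri and R\'emillard \cite{DNR} recently obtained estimates of the same order in discrete time, with bounds that involve $S^{-1}$.

We prove that (\ref{taylor}) holds uniformly in time at every order, with explicit dependence on the order. In place of $S>0$ we assume the detectability condition
\begin{equation}\tag{D}\label{D}
\mbox{\em there is a matrix $L$ such that all eigenvalues of $A-LS$ have negative real part,}
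\end{equation}
which we show to be necessary. To our knowledge, the uniform expansion at all orders is new even for $r=1$. For singular $S$ and unstable $A$, so is the first order estimate. As in \cite{BDN}, we keep the assumption $R>0$ and we do not treat inflated or square root variants of (\ref{sde}).

The article has four parts. The rest of this section states the results. Section~\ref{sec-smooth} contains deterministic estimates. Section~\ref{sec-stoch} collects the stochastic calculus, including the Lyapunov function on which the analysis rests. Section~\ref{sec-proofs} proves the theorems. Two elementary lemmas are proved in the appendix.

\subsection{Some basic notation}

We write $\Sa_r$ for the symmetric matrices, $\Sa_r^+$ for the positive definite ones, and $\Vert\cdot\Vert$ for the Frobenius norm. Linear maps from $\RR^{r\times r}$ to $\Sa_r$, such as $\sigma(Q)$, carry the Hilbert-Schmidt norm.

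Unless stated otherwise, we assume (\ref{D}) and $0<\epsilon^2\leq4/(r+1)$. By \cite[Theorem 2.1]{BD19}, equation (\ref{sde}) then has a unique strong solution in $\Sa_r^+$, and for $t>0$ its law has a positive density on $\Sa_r^+$.

We fix $Q\in\Sa_r^+$ and put $P_t:=\phi_t(Q)$. The letter $K$ denotes a quantity of the form
$$
K=c\,\left(1+\Vert Q\Vert+\Vert Q^{-1}\Vert\right)^k,
$$
where $c\geq1$ depends only on $(A,R,S)$ and $k$ is a numerical constant. It may change from line to line. {\em It never depends on time, on $\epsilon$, on the order of the expansion, or on the order of the moment.}

For $m\geq1$, $T\geq0$ and a process $X$, we set
$$
\vertiii{X_t}_m:=\EE\left[\Vert X_t\Vert^m\right]^{1/m},\qquad
[X]_{T,m}:=\sup_{t\geq0}\ \EE\Big[\sup_{t\leq s\leq t+T}\Vert X_s\Vert^m\Big]^{1/m}.
$$
Thus $[X]_{0,m}=\sup_{t\geq 0}\vertiii{X_t}_m$, and $[X]_{T,m}$ dominates the path norm on $[0,T]$ used in \cite{BDN}. Finally, let
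$$
\gamma_m:=1-(m-1)\,\epsilon^2/2,\qquad \MM^\epsilon_t:=\int_0^t\sigma(\phi^\epsilon_s(Q))\cdot d\Wa_s .
$$
The coefficients $\partial^n\phi$ and $\partial^n\MM$ are constructed in Section~\ref{sec-main-proof}. The remainder $\rem^{\,n}\MM^\epsilon$ is defined as in (\ref{taylor}).

\subsection{Statement of the main results}

Our main result strengthens \cite[Theorem 1.1]{BDN}.

\begin{theo}\label{th-main}
Let $n,m\geq1$, $T\geq0$ and $\ell:=nm+\log(1+T)$. Then
\begin{equation}\label{main-coef}
\frac1{n!}\,[\partial^n\phi(Q)]_{T,m}\leq\big(K\sqrt{\ell}\,\big)^n .
\end{equation}
Whenever $(m-1)\epsilon^2<2$, we have
\begin{equation}\label{main-rem}
[\rem^{\,n}\phi^\epsilon(Q)]_{T,m}\leq\gamma_m^{-2}\,(1+T)^{\epsilon^2}\,\big(K\epsilon\sqrt{\ell}\,\big)^n .
\end{equation}
Whenever $4m\epsilon^2\leq1$, we also have
\begin{equation}\label{main-mart}
\frac1{n!}\vertiii{\sup_{t\leq T}\Vert\partial^n\MM_t\Vert}_m\ \vee\ \epsilon^{-n}\vertiii{\sup_{t\leq T}\Vert\rem^{\,n}\MM^\epsilon_t\Vert}_m\leq\sqrt{mT}\,\big(K\sqrt{nm}\,\big)^n .
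\end{equation}
\end{theo}

See Section~\ref{sec-main-proof} for the proof. For $T=0$, estimate (\ref{main-rem}) reads
$$
\sup_{t\geq0}\vertiii{\rem^{\,n}\phi^\epsilon_t(Q)}_m\leq\gamma_m^{-2}\,\big(K\epsilon\sqrt{nm}\,\big)^n .
$$
On path space, the cost of the horizon is logarithmic as long as $\log(1+T)\leq\epsilon^{-2}$. Since the order is tracked, it can be optimized.

\begin{cor}\label{cor-bias}
For every $n\geq1$ we have the bias expansion
$$
\sup_{t\geq0}\Big\Vert\,\EE\,\phi^\epsilon_t(Q)-\phi_t(Q)-\sum_{1\leq k<n}\frac{\epsilon^{2k}}{(2k)!}\,\EE\,\partial^{2k}\phi_t(Q)\Big\Vert\leq(Kn\epsilon^2)^n .
$$
Moreover, if $n:=\lfloor1/(e^2K^2m\epsilon^2)\rfloor\geq1$, with $K$ as in (\ref{main-rem}), then $[\rem^{\,n}\phi^\epsilon(Q)]_{0,m}\leq2e^{-n}$.
\end{cor}

The next theorem upgrades smoothness in $\epsilon$ to analyticity.

\begin{theo}\label{th-analytic}
Let $0<\varrho\leq2/\sqrt{r+1}$ and $T\geq0$. There is an event of probability at least
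$$
1-(1+T)\exp\left(2-1/(K\varrho^2)\right)
$$
on which the series $\phi_t(Q)+\sum_{n\geq1}z^n\,\partial^n\phi_t(Q)/n!$ converges absolutely and uniformly for $t\leq T$ and complex $|z|\leq\varrho$. For each $\epsilon\leq\varrho$, almost surely on this event, its sum at $z=\epsilon$ equals $\phi^\epsilon_t(Q)$ for all $t\leq T$.
\end{theo}

This is proved in Section~\ref{sec-analytic-proof}. Small noise expansions of diffusions go back to Azencott \cite{Az}. For the convergence of stochastic Taylor series over short random times, see Ben Arous \cite{BA} and Baudoin and Zhang \cite{BZ}.

Theorem~\ref{th-main} is optimal in three respects.

\begin{theo}\label{th-sharp}
\begin{enumerate}
\item[(i)] If (\ref{D}) fails, then $\EE\Vert\partial\phi_t(Q)\Vert^2\geq t/K$ for all $t\geq0$.
\item[(ii)] If $S>0$ and $(m-1)\epsilon^2\geq2$, then $\EE\sup_{t\leq T}\Vert\rem^{\,n}\phi^\epsilon_t(Q)\Vert^m=\infty$ for all $T>0$ and $n\geq1$.
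\item[(iii)] If $r=1$ and $S>0$, then for all $T>0$,
$$
\limsup_{n\rightarrow\infty}\ n^{-1/2}\,\sup_{t\leq T}\vertiii{\partial^n\phi_t(Q)/n!}_2^{1/n}>0 .
$$
\end{enumerate}
\end{theo}

The proof is in Section~\ref{sec-sharp-proof}. By (ii) and (\ref{main-rem}), in the setting of \cite{BDN} the running maximum of the flow has a finite $m$-th moment if and only if $m<1+2/\epsilon^2$, whatever the dimension.

\subsection{Ensemble Kalman-Bucy filters}

Consider the signal and the observation
$$
dX_t=AX_t\,dt+R^{1/2}dW_t,\qquad dY_t=BX_t\,dt+R_V^{1/2}dV_t .
$$
Here $R_V>0$, $Y_0=0$, the Brownian motions $W,V$ and the Gaussian vector $X_0$ are independent, and $X_0$ has covariance $Q$. Put $S=B'R_V^{-1}B$, so that (\ref{D}) is the detectability of $(A,B)$. The Kalman-Bucy filter has mean $\widehat X_t=\EE(X_t\,|\,Y_s,\,s\leq t)$ and covariance $P_t$.

The ensemble filter is driven by $N+1$ further independent copies $(X^i_0,W^i,V^i)$ of $(X_0,W,V)$:
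$$
dX^i_t=AX^i_t\,dt+R^{1/2}dW^i_t+Q^N_tB'R_V^{-1}\left[dY_t-BX^i_t\,dt-R_V^{1/2}dV^i_t\right],
$$
$$
\overline X^N_t:=\frac1{N+1}\sum_iX^i_t,\qquad Q^N_t:=\frac1N\sum_i\big(X^i_t-\overline X^N_t\big)\big(X^i_t-\overline X^N_t\big)' .
$$
On an enlarged probability space, $Q^N_t$ solves (\ref{sde}) with $\epsilon=2/\sqrt N$; see \cite{DT} and \cite[Section 1.3]{BDN}.

Whether this filter tracks unstable signals in any dimension is raised as an open question in the introduction of \cite{BDN}. Time-uniform convergence was proved for stable signals in \cite{DT} and for scalar ones in \cite{BDKR}. The multivariate theory for unstable signals in \cite{BD19,BD23} relies on full observation. Under detectability, Hoffmann, Park and Stuart \cite{HPS} treat the limit $N=\infty$. Cheng, Sanz-Alonso and Waniorek \cite{CSW} treat deterministic square root filters in discrete time without signal noise, where sampling error enters only at time zero. The next theorem answers the question for the filter above under (\ref{D}). The parameter $\kappa\leq K$ is defined in (\ref{def-abk}).

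\begin{theo}\label{th-enkf}
For any $m\geq2$ and $N\geq(24\kappa)\vee(32m)$ we have
$$
\sup_{t\geq0}\vertiii{Q^N_t-P_t}_m\leq K\sqrt{m/N}\qquad\mbox{and}\qquad
\sup_{t\geq0}\vertiii{\overline X^N_t-\widehat X_t}_m\leq Km/\sqrt N .
$$
\end{theo}

See Section~\ref{sec-enkf-proof} for the proof. The required ensemble size exceeds $r^2$, and we do not claim that it is optimal.

\subsection{Long time behavior}

The deterministic flow enters our estimates through the parameters
\begin{equation}\label{def-abk}
\alpha:=\inf_{t\geq0}\lambda_{min}\big(P_t^{-1/2}RP_t^{-1/2}\big),\qquad
\beta:=\sup_{t\geq0}\tr\big(P_t^{-1}\Sigma(P_t)\big),\qquad
\kappa:=(r+1)\,\frac\beta\alpha .
\end{equation}
Note that $\beta\geq r\alpha$, so $\kappa\geq r(r+1)$. Lemma~\ref{lem-det} shows that $\alpha^{-1}$, $\beta$ and $\kappa$ are at most $K$. We compare a solution $Q_t$ of (\ref{sde}) with $P_t$ by means of
\begin{equation}\label{def-U}
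U_t:=2\log\det\frac{Q_t+P_t}2-\log\det Q_t-\log\det P_t\ \geq0 .
\end{equation}
We also consider the random semigroup defined by $\partial_t\Ea_{s,t}=(A-Q_tS)\,\Ea_{s,t}$ and $\Ea_{s,s}=I$.

\begin{theo}\label{th-long}
(a) If $m\geq1$ and $(m-1)\epsilon^2<2$, then
\begin{equation}\label{moments}
\sup_{t\geq0}\vertiii{\tr\big(P_t^{-1}\phi^\epsilon_t(Q)\big)}_m\leq\frac\beta{\alpha\gamma_m}\qquad\mbox{and}\qquad[\phi^\epsilon(Q)]_{1,m}\leq K\gamma_m^{-2}.
\end{equation}
(b) Let $6\kappa\epsilon^2\leq1$. Let $Q_0$ be a possibly random initial state with $\EE\exp(U_0/(2\epsilon^2))\leq c_0$ for some $c_0\geq2$, for example $Q_0=Q$. Then
\begin{equation}\label{conc}
\sup_{t\geq0}\EE\exp\left(U_t/(2\epsilon^2)\right)\leq c_0\,e^{3\kappa}.
\end{equation}
If also $m\geq1$ and $4m\epsilon^2\leq1$, then for all $s\leq t$, with $K$ depending on $c_0$ as well,
\begin{equation}\label{first-order}
\vertiii{Q_t-P_t}_m\leq K\epsilon\sqrt m\qquad\mbox{and}\qquad\vertiii{\Ea_{s,t}}_{2m}\leq Ke^{-\alpha(t-s)/16}.
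\end{equation}
\end{theo}

This theorem is proved first, in Section~\ref{sec-long-proof}. The moment bounds of \cite{BDN,BD19} use the inequality $\tr(QSQ)\geq\lambda_{min}(S)\tr(Q)^2/r$, which is void for singular $S$. We use the quadratic drift only to absorb the quadratic part of the noise. The restoring force comes instead from the normalization by $P_t$.

The function (\ref{def-U}) is four times the Bhattacharyya distance between two centered Gaussian laws, or twice the S-divergence studied by Sra \cite{Sra}. Our use of it is in the spirit of Bougerol's contraction of Riccati maps in a congruence invariant metric \cite{Bou}. The Lyapunov function $x'P_t^{-1}x$ is classical \cite{And}, and It\^o formulae for $Q_t^{-1}$ and $\det Q_t$ appear in \cite{BD19}.

\section{Some smoothness properties}\label{sec-smooth}

\subsection{The Riccati semigroup}

For any symmetric $P$ and any matrix $L$, completing the square gives
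\begin{equation}\label{square}
\Lambda(P)=(A-LS)P+P(A-LS)'+R+LSL'-(P-L)S(P-L)' .
\end{equation}
Put $F_t:=A-P_tS$, and define $E_{s,t}$ by $\partial_tE_{s,t}=F_tE_{s,t}$ and $E_{s,s}=I$. Taking $L=P=P_t$ in (\ref{square}), and using $\Sigma(P_t)\geq R\geq\alpha P_t$, we get
\begin{equation}\label{inverse}
\partial_tP_t^{-1}+P_t^{-1}F_t+F_t'P_t^{-1}=-P_t^{-1}\Sigma(P_t)P_t^{-1}\leq-\alpha P_t^{-1}.
\end{equation}
The next lemma is standard. We include the proof to exhibit the polynomial dependence on $Q$.

\begin{lem}\label{lem-det}
The quantities $\Vert P_t\Vert$, $\Vert P_t^{-1}\Vert$, $\alpha^{-1}$, $\beta$ and $\kappa$ are at most $K$, and $\Vert E_{s,t}\Vert^2\leq Ke^{-\alpha(t-s)}$. The bound on $\Vert P_t^{-1}\Vert$ does not require (\ref{D}).
\end{lem}

\begin{proof}
Take $L$ as in (\ref{D}) and set $C=A-LS$. By (\ref{square}) and variation of constants,
$$
P_t\leq e^{tC}Qe^{tC'}+\int_0^te^{sC}(R+LSL')e^{sC'}ds\leq KI .
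$$
The inverse $P_t^{-1}$ solves the Riccati equation with $(A,R,S)$ replaced by $(-A',S,R)$. This triple satisfies (\ref{D}) because $R$ is invertible, so the same argument bounds $P_t^{-1}$. The bounds on $\alpha^{-1},\beta,\kappa$ follow. Finally, (\ref{inverse}) gives $E_{s,t}'P_t^{-1}E_{s,t}\leq e^{-\alpha(t-s)}P_s^{-1}$.
\end{proof}

\subsection{Matrix functional expansions}

Let $\overline r=r(r+1)/2$, and let $h=(h_1,\ldots,h_{\overline r})$ be the coordinates of $H\in\Sa_r$ in a fixed orthonormal basis.

\begin{lem}\label{lem-sigma}
There is a constant $K_0$ of the form $K$ with the following property. For $t\geq0$ and $\Vert H\Vert<1/K_0$, we have $P_t+H>0$ and
\begin{equation}\label{series}
\sigma(P_t+H)=\sum_{j\geq0}\sigma_{j,t}(H),\qquad\sigma_{j,t}(H)=\sum_{|\nu|=j}c_{\nu,t}\,h^\nu,\qquad\sum_{|\nu|=j}\Vert c_{\nu,t}\Vert\leq K_0^{j+1}.
\end{equation}
Moreover, for all $n\geq1$ and all $H$ such that $P_t+H>0$,
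\begin{equation}\label{global-rem}
\Big\Vert\sigma(P_t+H)-\sum_{j<n}\sigma_{j,t}(H)\Big\Vert\leq K^{n+1}\Vert H\Vert^n\left(1+1_{n=1}\Vert H\Vert\right).
\end{equation}
\end{lem}

\begin{proof}
If the Hermitian part of a complex matrix $X$ is at least $\delta I$, then $(X+sI)^{-1}$ has operator norm at most $(\delta+s)^{-1}$ for $s\geq0$. Hence the formula
$$
X^{1/2}=\frac1\pi\int_0^\infty X(X+sI)^{-1}s^{-1/2}\,ds
$$
extends the square root holomorphically to matrices with positive definite Hermitian part, and $\Vert X^{1/2}\Vert\leq\Vert X\Vert\delta^{-1/2}$.

By Lemma~\ref{lem-det}, on a complex polydisc $\max_i|h_i|\leq1/K$ that does not depend on $t$, the Hermitian parts of $P_t+H$ and $\Sigma(P_t+H)$ are at least $P_t/2$ and $R/2$. So $h\mapsto\sigma(P_t+H)$ is holomorphic and bounded by $K$ there. Cauchy's inequalities give $\Vert c_{\nu,t}\Vert\leq K^{|\nu|+1}$. There are at most $\overline r^{\,j}$ multi-indices of length $j$, which proves (\ref{series}).

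Put $y=2K_0\Vert H\Vert$. If $y\leq1$, the tail of the series is at most $2K_0(y/2)^n$. If $y>1$, then $\sum_{j<n}\Vert\sigma_{j,t}(H)\Vert\leq2K_0y^n$ and $\Vert\sigma(P_t+H)\Vert\leq K(1+\Vert H\Vert)^2\leq4Ky^{n\vee2}$. This gives (\ref{global-rem}).
\end{proof}

We also need the remainder of a product. Given numbers $u_k\geq0$, set
$$
\Pi_{j,n}:=\sum_{k_1+\cdots+k_j=n}u_{k_1}\cdots u_{k_j}.
$$
In sums of this kind, all indices are at least $1$.

\begin{lem}\label{lem-product}
Let $y^1,\ldots,y^j$ be real numbers. Suppose that $y^i=\sum_{1\leq k<l}y^i_k+\overline y^{\,i}_l$ for every $l\geq1$, with $|y^i_k|\vee|\overline y^{\,i}_k|\leq u_k$. Then for all $n\geq j$,
$$
\Big|\,y^1\cdots y^j-\sum_{k_1+\cdots+k_j<n}y^1_{k_1}\cdots y^j_{k_j}\Big|\leq\Pi_{j,n}.
$$
\end{lem}

The proof is given in the appendix.

\section{Stochastic matrix integration}\label{sec-stoch}

\subsection{Angle brackets and moment inequalities}

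Write $\Sigma_t=\Sigma(Q_t)$. We have $d\Wa\,C\,d\Wa=C'\,dt$ and $d\Wa\,C\,d\Wa'=d\Wa'\,C\,d\Wa=\tr(C)I\,dt$. Hence, for symmetric $G$,
\begin{align}
\left(\tr(G\,dM_t)\right)^2&=\tr(GQ_tG\Sigma_t)\,dt,\label{bracket1}\\
4\,dM_t\,G\,dM_t&=\left[Q_tG\Sigma_t+\Sigma_tGQ_t+\tr(G\Sigma_t)\,Q_t+\tr(GQ_t)\,\Sigma_t\right]dt .\label{bracket2}
\end{align}
In particular,
\begin{equation}\label{bracket3}
4\,dM_t\,Q_t^{-1}dM_t=\left[(r+2)\,\Sigma_t+\Ta_t\,Q_t\right]dt\qquad\mbox{with}\qquad\Ta_t:=\tr(Q_t^{-1}\Sigma_t).
\end{equation}
The {\em bracket rate} of a real It\^o process is the time derivative of its quadratic variation. For an It\^o process $Y_t\geq0$ and constants $a,b>0$,
\begin{equation}\label{comparison}
\mbox{drift of $Y$}\leq a\,(b-Y_t)\quad\Longrightarrow\quad\EE\,Y_t\leq b\vee\EE\,Y_0 .
\end{equation}
Indeed, $e^{at}(Y_t-b)$ is a local supermartingale that is bounded below on bounded intervals.

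We use the following form of Zakai's inequality \cite{Zak}. For $m\geq2$ and stochastic integrals with values in any Euclidean space,
\begin{equation}\label{zakai}
\vertiii{\sup_{s\leq t}\Big\Vert\int_0^sg_u\cdot d\Wa_u\Big\Vert}_m^2\leq4(m-1)\int_0^t\vertiii{g_s}_m^2\,ds .
\end{equation}
It follows from It\^o's formula for $\Vert\cdot\Vert^m$ and the inequalities of H\"older and Doob.

For progressively measurable $f$ and $g$, let $X=\Ia(f,g)$ be the $\Sa_r$-valued solution of
$$
dX_t=(F_tX_t+X_tF_t'+f_t)\,dt+g_t\cdot d\Wa_t,\qquad X_0=0 .
$$

\begin{prop}\label{prop-linear}
We have $\Vert\Ia(f,0)_t\Vert\leq K\sup_{s\leq t}\Vert f_s\Vert$ and, for $m\geq2$,
$$
[\Ia(f,g)]_{1,m}\leq K\left([f]_{0,m}+\sqrt m\,[g]_{0,m}\right).
$$
Both estimates hold, with the same $K$, when $\Ia$ acts componentwise on finite families equipped with a weighted $\ell^2$-norm.
\end{prop}

\begin{proof}
We have $X_t=\int_0^tE_{s,t}\,(f_s\,ds+g_s\cdot d\Wa_s)\,E_{s,t}'$, where $E_{s,t}$ is deterministic. Lemma~\ref{lem-det} gives the first estimate. Together with (\ref{zakai}) and Minkowski's inequality, it gives the second one for $[X]_{0,m}$.

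To bound the supremum over $[t,t+1]$, integrate the equation from $t$. Then use $\Vert F_s\Vert\leq K$, the bound on $[X]_{0,m}$, and (\ref{zakai}) once more. Nothing changes for families, since (\ref{zakai}) is dimension free.
\end{proof}

\subsection{A log-determinant Lyapunov function}

We drop the time index and set
$$
Z:=P_t^{-1/2}Q_tP_t^{-1/2},\qquad\overline R:=P_t^{-1/2}RP_t^{-1/2},\qquad\overline S:=P_t^{1/2}SP_t^{1/2}.
$$
Then $\overline R\geq\alpha I$, $\tr(\overline R+\overline S)\leq\beta$ and $\Ta=\tr(\overline RZ^{-1})+\tr(\overline SZ)$. If $q_1,\ldots,q_r$ are the eigenvalues of $Z$, then
$$
U=\sum_i\upsilon(q_i)\qquad\mbox{with}\qquad\upsilon(q):=\log\frac{(1+q)^2}{4q}\geq0 .
$$
We have $q\vee q^{-1}\leq4e^{\upsilon(q)}$ and $(q-1)^2=4q\,(e^{\upsilon(q)}-1)\leq16\,\upsilon(q)\,e^{2\upsilon(q)}$. Therefore
\begin{equation}\label{U-controls}
q_i\vee q_i^{-1}\leq4e^U\qquad\mbox{and}\qquad\Vert Z-I\Vert\leq4\sqrt U\,e^U .
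\end{equation}
Define the dissipation
$$
\Da:=\tr\big(\overline R\,\psi(Z^{-1})\big)+\tr\big(\overline S\,\psi(Z)\big)\qquad\mbox{with}\qquad\psi(q):=\frac{(q-1)^2}{q+1}=q-3+\frac4{q+1}.
$$
The point of the next proposition is that $\Da$ dominates both the noise and, up to a constant, the It\^o correction. This holds on the whole cone $\Sa_r^+$ and for every $S\geq0$.

\begin{prop}\label{prop-lyap}
The drift of $U$ is at most $-\Da+\frac{\epsilon^2}4(r+1)\,\Ta$, and its bracket rate is at most $\epsilon^2\Da$. In addition,
\begin{equation}\label{D-bounds}
\Ta\leq\Da+3\beta\qquad\mbox{and}\qquad\Da\geq\alpha\sum_i\psi(1/q_i)\geq\alpha\,(1-e^{-U}).
\end{equation}
\end{prop}

\begin{proof}
The first order part of the drift is
$$
2\tr\big((Q_t+P_t)^{-1}(\Lambda(Q_t)+\Lambda(P_t))\big)-\tr\big(Q_t^{-1}\Lambda(Q_t)\big)-\tr\big(P_t^{-1}\Lambda(P_t)\big).
$$
The terms containing $A$ add up to $(4-2-2)\tr(A)=0$. The remaining terms are
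$$
\tr\Big(\overline R\left[4(I+Z)^{-1}-Z^{-1}-I\right]\Big)+\tr\Big(\overline S\left[Z+I-2(I+Z^2)(I+Z)^{-1}\right]\Big)=-\Da .
$$
The It\^o correction of $\log\det(Q_t+P_t)$ is nonpositive by concavity. By (\ref{bracket3}), that of $-\log\det Q_t$ is
$$
\frac{\epsilon^2}2\tr\big(Q_t^{-1}dM_t\,Q_t^{-1}dM_t\big)=\frac{\epsilon^2}4(r+1)\,\Ta\,dt .
$$
The martingale part of $U$ is $\epsilon\tr(G\,dM_t)$, where
$$
G=2(Q_t+P_t)^{-1}-Q_t^{-1}=P_t^{-1/2}\,(Z-I)Z^{-1}(I+Z)^{-1}\,P_t^{-1/2}.
$$
By (\ref{bracket1}), the bracket rate is $\epsilon^2$ times
$$
\tr\big(\overline R\,\psi(Z^{-1})(I+Z)^{-1}\big)+\tr\big(\overline S\,\psi(Z)\,Z(I+Z)^{-1}\big)\leq\Da .
$$
The inequality $q\leq\psi(q)+3$ gives the bound on $\Ta$. Finally,
$$
\psi(1/q)=\frac{(q-1)^2}{q(q+1)}\geq\frac{(q-1)^2}{(q+1)^2}=1-e^{-\upsilon(q)},
$$
and $x\mapsto1-e^{-x}$ is subadditive on $[0,\infty[$.
\end{proof}

\section{Proof of the main results}\label{sec-proofs}

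Throughout this section, $D_t:=Q_t-P_t$.

\subsection{Proof of Theorem~\ref{th-long}}\label{sec-long-proof}

{\bf Moments.} Let $Q_0=Q$, and set
$$
V_t:=\tr(P_t^{-1}Q_t),\qquad\zeta_t:=\tr(P_t^{-1}D_tSD_t),\qquad\theta:=1-\gamma_m\in[0,1[ .
$$
By (\ref{square}) with $(P,L)=(Q_t,P_t)$ and by (\ref{inverse}), the drift of $V$ is at most $\beta-\alpha V_t-\zeta_t$. By (\ref{bracket1}), its bracket rate is at most $\epsilon^2V_t\tr(P_t^{-1}\Sigma_t)$. Convexity of $X\mapsto XSX$ gives $\theta\,Q_tSQ_t\leq D_tSD_t+\frac\theta{1-\theta}P_tSP_t$, and hence
$$
\theta\tr(P_t^{-1}\Sigma_t)\leq\zeta_t+\frac\theta{1-\theta}\,\beta .
$$
Put $b_m:=\beta/(\alpha\gamma_m)$. The drift of $V^m$ is then at most
$$
mV_t^{m-1}\left[\beta-\alpha V_t-\zeta_t+\theta\tr(P_t^{-1}\Sigma_t)\right]\leq\alpha\,mV_t^{m-1}(b_m-V_t)\leq\alpha\,(b_m^m-V_t^m).
$$
Since $V_0=r\leq b_m$, the first estimate in (\ref{moments}) follows from (\ref{comparison}).

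Now apply this with $m$ replaced by
\begin{equation}\label{def-mstar}
m_*:=(m+1)/2+\epsilon^{-2},\qquad\mbox{for which}\qquad\gamma_{m_*}=\gamma_m/2\quad\mbox{and}\quad m_*-m=\gamma_m/\epsilon^2 .
$$
With $b=b_{m_*}$, the process $V_s^{m_*}+\alpha b^{m_*}(t+1-s)$ is a nonnegative supermartingale on $[t,t+1]$. Thus $\PP(\sup_{[t,t+1]}V\geq x)\leq(1+\alpha)(b/x)^{m_*}$. Integrating this tail, and using $m_*/(m_*-m)\leq(2+\epsilon^2)/\gamma_m\leq4/\gamma_m$, we get
$$
[V]_{1,m}\leq4(1+\alpha)\,b/\gamma_m\leq K\gamma_m^{-2}.
$$
Since $\Vert Q_t\Vert\leq KV_t$, part (a) is proved.

\medskip\noindent
{\bf Concentration.} Let $\lambda=1/(2\epsilon^2)$ and $Y=e^{\lambda U}$. Note that $(r+1)\epsilon^2\leq\kappa\epsilon^2\leq1/6$. By Proposition~\ref{prop-lyap}, the drift of $Y$ is at most
$$
\lambda Y\Big[-\Da+\frac{\epsilon^2}4(r+1)(\Da+3\beta)+\frac\Da4\Big]\leq\frac{\lambda\alpha}2\,Y\Big[-(1-e^{-U})+\frac32\,\kappa\epsilon^2\Big].
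$$
Put $a=3\alpha\kappa/8$. If $U\geq6\kappa\epsilon^2$, then $1-e^{-U}\geq3\kappa\epsilon^2$, and the drift is at most $-aY$. Otherwise $Y\leq e^{3\kappa}$, and the drift is at most $aY$. In both cases it is at most $a\,(2e^{3\kappa}-Y)$, so (\ref{comparison}) gives (\ref{conc}).

Let $\omega=\log c_0+3\kappa$. Then $\PP(\lambda U_t>\omega+x)\leq e^{-x}$, so $\vertiii{U_t}_m\leq2\epsilon^2(\omega+m)$. If $4m\epsilon^2\leq1$, then $2m\leq\lambda$ and
\begin{equation}\label{eU}
\vertiii{e^{U_t}}_{2m}\leq e^{2\epsilon^2\omega}\leq e\,c_0 .
\end{equation}
By (\ref{U-controls}) and the Cauchy-Schwarz inequality,
$$
\vertiii{D_t}_m\leq K\vertiii{U_t}_m^{1/2}\vertiii{e^{U_t}}_{2m}\leq K\epsilon\sqrt m .
$$

\medskip\noindent
{\bf Stability.} Fix $s\geq0$ and a unit vector $x$. For $t\geq s$ put
$$
x_t:=\Ea_{s,t}\,x,\qquad y_t:=Q_t^{-1}x_t,\qquad w_t:=x_t'Q_t^{-1}x_t,\qquad\chi_t:=y_t'\Sigma_ty_t/w_t .
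$$
By It\^o's formula for $Q_t^{-1}$, identity (\ref{square}) with $L=P=Q_t$, and (\ref{bracket3}),
$$
dw_t=w_t\Big[-\chi_t+\frac{\epsilon^2}4\big((r+2)\chi_t+\Ta_t\big)\Big]dt-\epsilon\,y_t'\,dM_t\,y_t .
$$
By (\ref{bracket1}), $\log w$ has bracket rate $\epsilon^2\chi$. Its drift is therefore $-\chi+\frac{\epsilon^2}4(r\chi+\Ta)$.

Consider $\Xi:=U+\log w$. Its bracket rate is at most $2\epsilon^2(\chi+\Da)$. Since $r+2\leq\frac32(r+1)$ and $6\kappa\epsilon^2\leq1$, Proposition~\ref{prop-lyap} bounds its drift by
$$
-(\chi+\Da)+\frac{\epsilon^2}4(r+2)(\chi+\Da+3\beta)\leq-\frac{15}{16}(\chi+\Da)+\frac3{16}\,\alpha .
$$
Let $q=1/\lambda_{max}(Z)$. Then $\Sigma_t\geq\alpha P_t\geq\alpha q\,Q_t$, so $\chi\geq\alpha q$. With (\ref{D-bounds}) this gives
$$
\chi+\Da\geq\alpha\,(q+\psi(q))\geq(4\sqrt2-5)\,\alpha\geq\alpha/2 .
$$
As $m\epsilon^2\leq1/4$, the drift of $e^{m\Xi}$ is at most
$$
m\,e^{m\Xi}\Big[-\frac{11}{16}(\chi+\Da)+\frac3{16}\,\alpha\Big]\leq-\frac{m\alpha}8\,e^{m\Xi}.
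$$
Hence $\EE\,e^{m\Xi_t}\leq e^{-m\alpha(t-s)/8}\,\EE\,e^{m\Xi_s}$. By (\ref{U-controls}), we have $\Vert x_t\Vert^2\leq Ke^{\Xi_t}$ and $e^{\Xi_s}\leq Ke^{2U_s}$. So (\ref{eU}) yields $\vertiii{x_t}_{2m}\leq Ke^{-\alpha(t-s)/16}$. Summing over an orthonormal basis completes the proof.\qed

\subsection{Proof of Theorem~\ref{th-main}}\label{sec-main-proof}

Let $Q_0=Q$. Since $\Lambda(Q_t)-\Lambda(P_t)=F_tD_t+D_tF_t'-D_tSD_t$, we have
\begin{equation}\label{eq-D}
D=\Ia\big(-DSD,\ \epsilon\,\sigma(P+D)\big).
\end{equation}
We solve this equation in formal power series $a(z)=\sum_{n\geq1}a_nz^n$. That is, we set
\begin{equation}\label{recursion}
a_n:=\Ia(d_n,b_{n-1}),\qquad\sum_{n\geq1}d_nz^n:=-a(z)Sa(z),\qquad\sum_{n\geq0}b_nz^n:=\sum_{j\geq0}\sigma_{j,t}(a(z)).
\end{equation}
Here $d_1=0$ and $b_0=\sigma(P)$, and $(d_n,b_{n-1})$ only involves $a_1,\ldots,a_{n-1}$. We put
$$
\partial^n\phi(Q):=n!\,a_n,\qquad\partial^n\MM_t:=n!\int_0^tb_n(s)\cdot d\Wa_s .
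$$
These are the processes of \cite[Section 4.1]{BDN}. For $n\geq1$, the remainder $\rho_n:=\rem^{\,n}\phi^\epsilon(Q)$ satisfies
$$
\rho_n=\Ia(f_n,\epsilon\,g_{n-1}),\qquad f_n:=-DSD-\sum_{1\leq k<n}\epsilon^kd_k,\qquad g_n:=\sigma(P+D)-\sum_{0\leq k<n}\epsilon^kb_k .
$$

Let $u_k:=\Vert\epsilon^ka_k\Vert\vee\Vert\rho_k\Vert$. We apply Lemma~\ref{lem-product} to each monomial in the coordinates of $D$ that occurs in $DSD$, or in $\sigma_{j,t}(D)$ with $1\leq j<n$. We bound the rest of $\sigma(P+D)$ by (\ref{global-rem}), noting that $\Vert D\Vert^n\leq\Pi_{n,n}$. This gives
\begin{align}
\Vert f_n\Vert\vee\Vert\epsilon^nd_n\Vert&\leq K\,\Pi_{2,n}&&(n\geq2),\label{f-bound}\\
\Vert g_n\Vert\vee\Vert\epsilon^nb_n\Vert&\leq\sum_{1\leq j\leq n}K^{j+1}\,\Pi_{j,n}+1_{n=1}\,K^2u_1^2&&(n\geq1).\label{g-bound}
\end{align}
The bounds on $d_n$ and $b_n$ are read directly from (\ref{recursion}) and (\ref{series}).

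\medskip\noindent
{\bf Step 1: small noise.} Fix $n,m\geq1$. Put $p:=2nm$ and $\eta:=\epsilon\sqrt p$, and assume that $8\kappa\eta^2\leq1$. We measure the terms of order $k$ in $\LL_{p/k}$, by setting
$$
x_k:=[u_k]_{1,p/k}\qquad(1\leq k\leq n).
$$
By (\ref{first-order}), $[D]_{0,2p}\leq K\eta$. Also $\Vert\sigma(P+D)\Vert\leq K(1+\Vert D\Vert)^2$ and $\eta\leq1$. Proposition~\ref{prop-linear}, applied to (\ref{eq-D}) and to $a_1$, therefore gives
$$
x_1\leq K\eta\qquad\mbox{and}\qquad[u_1]_{0,2p}\leq K\eta .
$$
By H\"older's inequality, $[u_{k_1}\cdots u_{k_j}]_{0,p/k}\leq x_{k_1}\cdots x_{k_j}$ whenever $k_1+\cdots+k_j\leq k$. For $2\leq k\leq n$ we have $p/k\geq2$, so Proposition~\ref{prop-linear}, (\ref{f-bound}) and (\ref{g-bound}) yield
\begin{equation}\label{majorant}
x_k\leq K\sum_{k_1+k_2=k}x_{k_1}x_{k_2}+K\eta\sum_{1\leq j<k}K^j\sum_{k_1+\cdots+k_j=k-1}x_{k_1}\cdots x_{k_j}.
\end{equation}
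For $k=2$, the last term of (\ref{g-bound}) has been absorbed in the first sum.

We solve (\ref{majorant}) by Cauchy's method of majorants. Freeze one value of $K$ for which both (\ref{majorant}) and $x_1\leq K\eta$ hold. Let $z=1/(8K^2\eta)$ and $s_k=\sum_{i\leq k}x_iz^i$, with $s_0=0$. For $1\leq k\leq n$,
$$
s_k\leq Ks_{k-1}^2+K\eta z\sum_{j\geq0}(Ks_{k-1})^j .
$$
If $s_{k-1}\leq1/(2K)$, each of the two terms on the right is at most $1/(4K)$. By induction $s_n\leq1/(2K)$, and so $x_n\leq(8K^2\eta)^n$. The same holds for each $x_k$ with exponent $k$.

We insert these bounds in (\ref{g-bound}), and recall that $n$ has $2^{n-1}$ compositions. With a new $K$, we conclude that
\begin{align}
[a_n]_{1,2m}\vee[b_n]_{0,2m}&\leq(K\sqrt{nm}\,)^n,\label{unit-coef}\\
[\rho_n]_{1,2m}\vee[g_n]_{0,2m}&\leq(K\epsilon\sqrt{nm}\,)^n\qquad\mbox{if}\quad16\,\kappa\,nm\,\epsilon^2\leq1 .\label{unit-small}
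\end{align}
Estimate (\ref{unit-coef}) does not involve $\epsilon$. It thus holds for all $n,m\geq1$, by running the argument with a small enough $\epsilon$.

\medskip\noindent
{\bf Step 2: the remaining values of $\epsilon$.} Suppose that $16\kappa nm\epsilon^2>1$ and $\gamma_m>0$. Enlarge the constant in (\ref{unit-coef}) so that $K\geq8\sqrt\kappa$. Then $w:=K\epsilon\sqrt{nm}\geq2$. By (\ref{moments}) and (\ref{unit-coef}),
$$
[\rho_n]_{1,m}\leq[D]_{1,m}+\sum_{1\leq k<n}w^k\leq K\gamma_m^{-2}\,w^n .
$$
Combining this with (\ref{unit-small}), we obtain
\begin{equation}\label{unit-rem}
[\rho_n]_{1,m}\leq\gamma_m^{-2}\,(K\epsilon\sqrt{nm}\,)^n\qquad\mbox{whenever}\quad\gamma_m>0 .
\end{equation}
If $4m\epsilon^2\leq1$, then $\gamma_{4m}\geq1/2$, and (\ref{moments}) gives $[\sigma(P+D)]_{0,2m}\leq K$. The same argument then extends the bound on $g_n$ in (\ref{unit-small}) to all such $\epsilon$. Since $\rem^{\,n}\MM^\epsilon_t=\int_0^tg_n(s)\cdot d\Wa_s$, estimate (\ref{main-mart}) follows from (\ref{zakai}).

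\medskip\noindent
{\bf Step 3: long windows.} An interval of length $T$ is covered by at most $1+T$ unit intervals. Hence
$$
[X]_{T,m}\leq(1+T)^{1/q}\,[X]_{1,q}\qquad\mbox{for all}\quad q\geq m .
$$
For $q=\ell/n$ we have $(1+T)^{1/q}\leq e^n$, and (\ref{unit-coef}) gives (\ref{main-coef}). For the remainder, take $q=(\ell/n)\wedge m_*$, with $m_*$ as in (\ref{def-mstar}). Then $nq\leq\ell$, $\gamma_q\geq\gamma_m/2$ and $(1+T)^{1/q}\leq e^n(1+T)^{\epsilon^2}$. So (\ref{unit-rem}) gives (\ref{main-rem}).\qed

\begin{proof}[Proof of Corollary~\ref{cor-bias}]
By (\ref{recursion}), replacing $\Wa$ by $-\Wa$ multiplies $a_k$ by $(-1)^k$. The odd coefficients are therefore centered. The first claim now follows from (\ref{main-rem}) at order $2n$, with $m=1$ and $T=0$. In the second claim, the choice of $n$ ensures that $K\epsilon\sqrt{nm}\leq1/e$ and $\gamma_m^{-2}\leq2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-analytic}}\label{sec-analytic-proof}

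Fix $n\geq1$. We work with polynomials $f=\sum_{k\leq n}f_kz^k$ modulo $z^{n+1}$, and with the norms
$$
\Vert f\Vert_*:=3\,\Big(\sum_k(1+k)^2\Vert f_k\Vert^2\Big)^{1/2},\qquad\Vert f\Vert_1:=\sum_k\Vert f_k\Vert\leq\frac12\Vert f\Vert_* .
$$
We have $\Vert zf\Vert_*\leq2\Vert f\Vert_*$. Since $1+k+l\leq(1+k)+(1+l)$, Young's convolution inequality gives
$$
\Vert fg\Vert_*\leq\Vert f\Vert_*\Vert g\Vert_1+\Vert f\Vert_1\Vert g\Vert_*\leq\Vert f\Vert_*\Vert g\Vert_* .
$$
Let $\mathbf a$, $\mathbf b$ and $\mathbf d$ be the polynomials with coefficients $\varrho^ka_k$, $\varrho^kb_k$ and $\varrho^kd_k$. By (\ref{recursion}),
$$
\mathbf a=\Ia(\mathbf d,\varrho z\,\mathbf b),\qquad\mathbf d=-\mathbf aS\mathbf a,\qquad\mathbf b=\sum_j\sigma_{j,t}(\mathbf a).
$$
For $\delta\leq1/(2K_0)$, let $\tau_n$ be the first time at which $\Vert\mathbf a\Vert_*\geq\delta$. By (\ref{series}),
\begin{equation}\label{before-tau}
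\Vert\mathbf a\Vert_*\leq\delta,\qquad\Vert\mathbf d\Vert_*\leq\Vert S\Vert\delta^2,\qquad\Vert\mathbf b\Vert_*\leq4K_0\qquad\mbox{on}\quad[0,\tau_n].
\end{equation}
By Proposition~\ref{prop-linear}, we can fix $\delta=1/K$, independent of $n$, such that $\Vert\Ia(\mathbf d,0)\Vert_*\leq\delta/2$ on $[0,\tau_n]$.

On the event $\{\tau_n\leq T\}$, the process $J:=\Ia(0,1_{[0,\tau_n]}\,\varrho z\,\mathbf b)$ thus reaches norm $\delta/2$ by time $T$. The same proposition gives $[\,\Vert J\Vert_*]_{1,q}\leq K\varrho\sqrt q$ for all $q\geq2$. By Markov's inequality,
$$
\PP(\tau_n\leq T)\leq(1+T)\,(K\varrho\sqrt q\,)^q .
$$
Choosing $q=(eK\varrho)^{-2}$, we get $\PP(\tau_n\leq T)\leq(1+T)\,e^{2-q}$. This last bound is trivial if $q<2$. The times $\tau_n$ decrease to a stopping time $\tau$, so $\{\tau\geq T\}$ has the required probability.

On $[0,\tau]$, the bounds (\ref{before-tau}) hold for every $n$. By the Cauchy-Schwarz inequality,
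$$
\sum_{k>n}\varrho^k\left(\Vert a_k\Vert+\Vert b_k\Vert+\Vert d_k\Vert\right)\leq Kn^{-1/2}\qquad\mbox{on}\quad[0,\tau].
$$
This proves the convergence. For $\epsilon\leq\varrho$, let $\widetilde D=\sum_k\epsilon^ka_k$ on $[0,\tau]$. Since $\sum_k\epsilon^k\Vert a_k\Vert\leq\delta/2$, we have $P+\widetilde D>0$, and absolute convergence gives
$$
\sum_k\epsilon^kb_k=\sigma(P+\widetilde D),\qquad\sum_k\epsilon^kd_k=-\widetilde DS\widetilde D .
$$
The tail bound above is deterministic, so we may sum the equations for $\epsilon^ka_k$, stopped at $\tau$. Hence $P+\widetilde D$ solves (\ref{sde}) on $[0,\tau]$. The coefficients of (\ref{sde}) are locally Lipschitz on $\Sa_r^+$, so $P+\widetilde D=\phi^\epsilon(Q)$ on that interval.\qed

\subsection{Proof of Theorem~\ref{th-sharp}}\label{sec-sharp-proof}

{\bf (i)} By the Hautus criterion, there is a complex vector $v\neq0$ with $Sv=0$, $Av=\mu v$ and $\mathrm{Re}\,\mu\geq0$. Then $E_{s,t}v=e^{\mu(t-s)}v$, so $G_s:=E_{s,t}'E_{s,t}$ has trace at least $1$. Recall that $\partial\phi(Q)=\Ia(0,\sigma(P))$. By (\ref{bracket2}), with $P_s$ in place of $Q_s$, and by the last assertion of Lemma~\ref{lem-det},
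$$
\EE\Vert\partial\phi_t(Q)\Vert^2\geq\frac12\int_0^t\tr(G_sP_s)\,\tr\big(G_s\Sigma(P_s)\big)\,ds\geq t/K .
$$

\medskip\noindent
{\bf (ii)} We exhibit a strict local martingale, a device familiar from stochastic volatility models \cite{Sin}. Let $p=1+2/\epsilon^2\leq m$. By (\ref{main-coef}), it suffices to show that $\EE\sup_{t\leq T}\Vert Q_t\Vert^p=\infty$. Fix a real vector $v\neq0$ and set
$$
v_t:=e^{-tA'}v,\qquad x_t:=v_t'Q_tv_t,\qquad\xi_t:=v_t'Rv_t,\qquad\zeta_t:=v_t'Q_tSQ_tv_t .
$$
The process $x$ has drift $\xi-\zeta$ and bracket rate $\epsilon^2x(\xi+\zeta)$. By the Cauchy-Schwarz inequality, $\zeta_t\geq x_t^2/(v_t'S^{-1}v_t)\geq c\,x_t^2$ on $[0,T]$, for some deterministic $c>0$.

Since $(p-1)\epsilon^2=2$, It\^o's formula shows that
$$
Y_t:=x_t^p\,\exp\Big(-2p\int_0^t\frac{\xi_s}{x_s}\,ds\Big)
$$
is a positive local martingale. It also shows that $Y/x$ has drift $-Y(3\xi+\zeta)/x^2\leq-cY$. So $Y_t/x_t+c\int_0^tY_s\,ds$ is a nonnegative supermartingale on $[0,T]$.

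Suppose that $\EE\sup_{t\leq T}\Vert Q_t\Vert^p<\infty$. Then $Y$ is a true martingale on $[0,T]$. At $t=T/2$ we get
$$
\frac{Y_t}{x_t}\geq c\int_t^T\EE(Y_s\,|\,\Fa_t)\,ds=\frac{cT}2\,Y_t ,
$$
where $\Fa_t$ is the underlying filtration. Thus $x_{T/2}\leq2/(cT)$ almost surely. This is impossible, because $Q_{T/2}$ has a positive density on $\Sa_r^+$.

\medskip\noindent
{\bf (iii)} Here $\sigma(q)=\sqrt{q(R+Sq^2)}$. Let $\overline a_n$ be the deterministic functions obtained from (\ref{recursion}) on replacing $d\Wa_t$ by $dt$. They are the Taylor coefficients at $z=0$ of the solution of
$$
\partial_tq_t(z)=\Lambda(q_t(z))+z\,\sigma(q_t(z)),\qquad q_0(z)=Q .
$$
For $t\leq T$ and $z$ in a small disc, $q_t(z)$ and its first two time derivatives are holomorphic and bounded. Hence $\Vert\partial_t^2\overline a_n\Vert_\infty\leq C^n$ for some $C$, where $\Vert\cdot\Vert_\infty$ is the supremum over $[0,T]$.

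Now replace $d\Wa_t$ by $d\Wa_t+\theta\,dt$ in (\ref{recursion}). By induction, $a_n$ becomes a polynomial in $\theta$ of degree at most $n$. Its coefficients have moments of all orders, and that of $\theta^n$ is $\overline a_n$. By the Cameron-Martin theorem, its expectation at time $t\leq T$ is $\EE[a_n(t)\exp(\theta\Wa_T-\theta^2T/2)]$. The Hermite expansion of this exponential is $\sum_k\theta^kH_k$, with $\EE H_k^2=T^k/k!$. Comparing the coefficients of $\theta^n$, we find
$$
|\overline a_n(t)|=|\EE[a_n(t)H_n]|\leq\vertiii{a_n(t)}_2\,\sqrt{T^n/n!}\,.
$$
Suppose that the upper limit in (iii) is zero. Then $\Vert\overline a_n\Vert_\infty^{1/n}\rightarrow0$. Landau's interpolation inequality
$$
\Vert\partial_tf\Vert_\infty^2\leq c_T\,\Vert f\Vert_\infty\left(\Vert f\Vert_\infty+\Vert\partial_t^2f\Vert_\infty\right)
$$
gives $\Vert\partial_t\overline a_n\Vert_\infty^{1/n}\rightarrow0$ as well. For fixed $t\in\,]0,T]$, both $q_t$ and $\partial_tq_t$ therefore extend to entire functions of $z$. So does $w:=(\partial_tq_t-\Lambda(q_t))/z$, and
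$$
w^2=q_t\,(R+Sq_t^2).
$$
The function $q_t$ is not constant, because $\overline a_1(t)=\int_0^tE_{s,t}^2\,\sigma(P_s)\,ds>0$. By the last display, it takes each of the three values $0$ and $\pm i\sqrt{R/S}$ only with even multiplicity. But by Nevanlinna's second main theorem, a nonconstant entire function has at most two finite values all of whose preimages are multiple \cite[Chapter 2]{Hay}. This contradiction completes the proof.\qed

\subsection{Proof of Theorem~\ref{th-enkf}}\label{sec-enkf-proof}

We apply Theorem~\ref{th-long}(b) to $Q_t=Q^N_t$, with $\epsilon^2=4/N$. The condition on $N$ says that $6\kappa\epsilon^2\leq1$ and $8m\epsilon^2\leq1$. The initial condition is covered by the next lemma, which is proved in the appendix.

\begin{lem}\label{lem-wishart}
For $N\geq2r$ we have $\EE\exp(NU_0/8)\leq c_0$, where $c_0$ depends only on $r$.
\end{lem}

By (\ref{first-order}), we thus have
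\begin{equation}\label{enkf-inputs}
\vertiii{D_t}_{2m}\leq K\sqrt{m/N}\qquad\mbox{and}\qquad\vertiii{\Ea_{s,t}}_{2m}\leq Ke^{-\alpha(t-s)/16}.
\end{equation}
This proves the covariance estimate.

Let $\overline W=(N+1)^{-1/2}\sum_iW^i$ and $\overline V=(N+1)^{-1/2}\sum_iV^i$. Let $d\widehat V_t=R_V^{-1/2}(dY_t-B\widehat X_t\,dt)$ be the innovation, which is a Brownian motion. Put $C=B'R_V^{-1/2}$, so that $CC'=S$ and $d\widehat X_t=A\widehat X_t\,dt+P_tC\,d\widehat V_t$. The error $e_t:=\overline X^N_t-\widehat X_t$ solves
$$
de_t=(A-Q_tS)\,e_t\,dt+D_tC\,d\widehat V_t+(N+1)^{-1/2}\left(R^{1/2}d\overline W_t-Q_tC\,d\overline V_t\right).
$$
The centered particles $X^i_t-\overline X^N_t$ solve a closed system with locally Lipschitz coefficients. It is driven by the differences between $(X^i_0,W^i,V^i)$ and their averages over $i$. These Gaussian differences are independent of the averages and of $(X,Y)$. Hence $(Q_t)_{t\geq0}$, $e_0$, $\widehat V$, $\overline W$ and $\overline V$ are independent.

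Given the path of $Q_t$, the vector $e_t$ is therefore centered Gaussian, with covariance
$$
\Gamma_t=\frac{\Ea_{0,t}\,Q\,\Ea_{0,t}'}{N+1}+\int_0^t\Ea_{s,t}\Big[D_sSD_s+\frac{\Sigma_s}{N+1}\Big]\Ea_{s,t}'\,ds .
$$
Its conditional $m$-th moment is at most $(m\tr\Gamma_t)^{m/2}$. Since $\Vert\Sigma_s\Vert\leq K(1+\Vert D_s\Vert^2)$, the inequalities of Minkowski and H\"older and (\ref{enkf-inputs}) give
$$
\vertiii{\tr\Gamma_t}_{m/2}\leq\frac KN+K\int_0^t\vertiii{\Ea_{s,t}}_{2m}^2\Big(\vertiii{D_s}_{2m}^2+\frac1N\Big)ds\leq\frac{Km}N .
$$
We conclude that $\vertiii{e_t}_m^2\leq Km^2/N$.\qed

\appendix
\section{Appendix: Some technical proofs}

\subsection*{Proof of Lemma~\ref{lem-product}}

Let $\Delta_n(y^1,\ldots,y^j)$ be the difference to be estimated. For $j=1$ it equals $\overline y^{\,1}_n$. For $j\geq2$ we have $\Delta_{j-1}(y^2,\ldots,y^j)=y^2\cdots y^j$. Expanding $y^1$ with $l=n-j+1$ gives
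$$
\Delta_n(y^1,\ldots,y^j)=\sum_{k=1}^{n-j}y^1_k\,\Delta_{n-k}(y^2,\ldots,y^j)+\overline y^{\,1}_{n-j+1}\,\Delta_{j-1}(y^2,\ldots,y^j).
$$
By induction on $j$, the modulus of this expression is at most $\sum_{k=1}^{n-j+1}u_k\,\Pi_{j-1,n-k}=\Pi_{j,n}$.\qed

\subsection*{Proof of Lemma~\ref{lem-wishart}}

Let $Z=Q^{-1/2}Q^N_0Q^{-1/2}$ and $\Phi(Z):=\tr Z-r-\log\det Z$. Since $2\log((1+q)/2)\leq q-1$, we have $U_0\leq\Phi(Z)$. The matrix $NZ$ is standard Wishart with $N$ degrees of freedom. So $Z$ has density
$$
J(N)^{-1}\,e^{-N\Phi(Z)/2}\,(\det Z)^{-(r+1)/2},\qquad J(s):=\pi^{r(r-1)/4}\Big(\frac{2e}s\Big)^{sr/2}\prod_{j=0}^{r-1}\Gamma\Big(\frac{s-j}2\Big),
$$
and $J(s)$ is the normalizing constant for every real $s>r-1$ \cite[Theorems 2.1.11 and 3.2.1]{Mui}. It follows that $\EE\,e^{N\Phi(Z)/8}=J(3N/4)/J(N)$. This ratio is finite for $N\geq2r$. By Stirling's formula, it tends to $(4/3)^{r(r+1)/4}$ as $N\rightarrow\infty$.\qed

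\end{document}
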